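\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
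\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Joint Hall rays for countably many Veech surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lagrange values of pairwise non-commensurable Veech surfaces in a common direction can be prescribed independently, provided that they are large.
This holds for every finite family and, under a summability condition, for a wide class of infinite families.
For an arbitrary finite family of Veech surfaces we determine the joint spectrum near infinity.
The main tools are a rigidity theorem for bounded geodesics in products of Teichm\"uller curves and a gap for the critical exponent of the intersection of two Veech groups.
\end{abstract}

\maketitle

\section{Introduction}
The quality of the rational approximations of an irrational number $\alpha$ is measured by
\[
 L(\alpha)=\limsup_{p\in\ZZ,\ q\to\infty}\frac1{q|q\alpha-p|}.
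\]
The values of $L$ form the Lagrange spectrum, and Hall~\cite{Hall} proved that every large real number is one of them.
Hubert, Marchese and Ulcigrai~\cite{HMU} extended the definition to a translation surface $S$ of area one by setting
\begin{equation}\label{eq:LS}
 L_S(\theta)=\limsup_{|\im (e^{i\theta}v)|\to\infty}\frac1{|\re (e^{i\theta}v)|\,|\im (e^{i\theta}v)|},
\end{equation}
where $v$ runs over the displacement vectors of saddle connections.
Artigiani, Marchese and Ulcigrai~\cite{AMU} showed that when $S$ is a \emph{Veech surface}, that is, when its Veech group is a lattice, the range of $L_S$ contains a \emph{Hall ray} $[r,+\infty]$.

Here we ask whether a single direction can realize prescribed points of the Hall rays of many surfaces, possibly infinitely many.
There is an obstruction.
Call two Veech surfaces \emph{commensurable} if the intersection of their Veech groups is a lattice; no conjugation is allowed.
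The Lagrange values of two such surfaces have bounded ratio.
We prove that for large values nothing else stands in the way.

Let $v$ be a saddle connection of a Veech surface $S$ which is shortest in its direction.
The stabilizer of this direction in the Veech group is generated, up to sign, by a map $w\mapsto w+\mu_v(v\wedge w)v$ with $\mu_v>0$.
There are finitely many numbers $\mu_v$, and we denote the largest by $\mu(S)$.
For a torus, $\mu(S)=1$.
We consider finite or countable families which satisfy the following condition.
\begin{itemize}
\item[(F)] The members whose trace field is different from $\QQ$ and is shared with another member lie in finitely many $\SL(2,\RR)$-orbits.
\end{itemize}
It holds for all finite families, for affine images of one surface, for arithmetic surfaces, and for surfaces with distinct trace fields.

\begin{thm}[Existence of a joint Hall ray]\label{thm:main}
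Let $(S_j)$ be a family of pairwise non-commensurable Veech surfaces satisfying {\rm(F)}, and let $0<\kappa<1$.
There is $c>0$ such that, whenever $L_j\in(0,+\infty]$ and
\begin{equation}\label{eq:sum}
 \sum_j\bigl(\mu(S_j)/L_j\bigr)^\kappa\le c,
\end{equation}
the directions $\theta$ with $L_{S_j}(\theta)=L_j$ for all $j$ are dense.
The constant $c$ depends only on $\kappa$ and on the finitely many orbits in {\rm(F)}.
\end{thm}

For one surface this is the theorem of~\cite{AMU}.
The constant depends neither on the number of surfaces nor on their positions in their orbits.
The statement is false for every $\kappa>1$, see Appendix~\ref{sec:sharp}.
As an example, the double regular $n$-gons with $n\ge5$ odd have distinct trace fields and $\mu=O(n^3)$.
So there is an absolute constant $C$ such that every sequence $L_n\ge Cn^5$ is the sequence of their Lagrange values in one direction.

For finite families no hypothesis is needed.
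Let $\cL(S_1,\dots,S_k)$ be the set of all vectors $(L_{S_1}(\theta),\dots,L_{S_k}(\theta))$.

\begin{thm}[The joint spectrum near infinity]\label{thm:cone}
Let $S_1,\dots,S_k$ be arbitrary Veech surfaces, let $(\mu_{ie})$ be the finite non-negative matrix defined in \S~\ref{sec:veech}, and set
\[
 \mathcal C=\Bigl\{\bigl(\max_e\mu_{ie}l_e\bigr)_{1\le i\le k}:\ l_e\in[0,+\infty]\Bigr\},\qquad\text{where }0\cdot\infty=0.
\]
There is $r>0$ such that $\cL(S_1,\dots,S_k)$ and $\mathcal C$ coincide inside $[r,+\infty]^k$.
In particular, $\cL(S_1,\dots,S_k)$ contains a product of $k$ half-lines if and only if the surfaces are pairwise non-commensurable.
\end{thm}

Both results follow from Theorem~\ref{thm:lattices}, in which every cusp receives its own value and the directions are related by analytic maps.
That theorem also has the following consequence.

\begin{cor}\label{cor:powers}
For $0<\kappa<1$ there is $c>0$ such that, if $L_n\in(0,+\infty]$ and $\sum_{n\ge1}L_n^{-\kappa}\le c$, then some real $\alpha$ satisfies $L(\alpha^n)=L_n$ for all $n\ge1$.
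\end{cor}

Let us compare these statements with earlier work.
The Hall ray of~\cite{AMU} was extended in~\cite{AMU2} to any single non-uniform Fuchsian lattice.
Davenport~\cite{Dav} showed that finitely many powers of a number can be badly approximable together, with no control on the exact values.
Tseng~\cite{Tse} proved that every number in $[4\sqrt2\,Q,+\infty)$ is the common value of $L(\alpha+j/Q)$, $0\le j<Q$, for some $\alpha$.
His theorem describes the diagonal of $\mathcal C$ for a family of commensurable tori, with an explicit threshold which we do not recover.

In the proof, a geodesic must make an excursion of given height on one Teichm\"uller curve while remaining low on the others.
The directions available for this form a null set, so equidistribution does not produce the excursion.
We show instead that the limits of low geodesics fill open pieces of the unstable leaves of the product (Theorem~\ref{thm:rigid}).
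The argument combines the minimal sets of Margulis~\cite{Mar}, in the relative form of McMullen, Mohammadi and Oh~\cite{MMO}, the polynomial drift of Ratner~\cite{Rat}, and an elementary form of the exponential drift of Benoist and Quint~\cite{BQ}.
Related inductions appear in~\cite{Shah,LO}.
Geodesics are kept low by contraction inequalities in the style of Eskin and Margulis~\cite{EM}.

For non-arithmetic surfaces there is a further difficulty.
Two Veech groups might meet in a large subgroup of infinite index, which could trap all low geodesics.
We rule this out using modular embeddings.

\begin{thm}[Gap for critical exponents]\label{thm:gap}
Let $\Gamma_1,\Gamma_2$ be the Veech groups of two Veech surfaces.
There is $\epsilon_0>0$ such that, for every $g\in\PGL(2,\RR)$, the group $\Gamma_1\cap g\Gamma_2g^{-1}$ is a lattice or has critical exponent at most $1-\epsilon_0$.
If the trace fields are different, or both equal to $\QQ$, one can take $\epsilon_0=1/2$.
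\end{thm}

A gap of this kind was found by Solan~\cite{Sol} for non-arithmetic lattices in $\SL(2,\CC)$.
Our proof of Theorem~\ref{thm:gap} is not effective.
We do not settle whether Theorem~\ref{thm:main} holds for $\kappa=1$, or for infinite families without (F), and we do not treat surfaces which are not Veech.

\subsection*{Structure of the paper}
Notation and quoted results are in \S~\ref{sec:background}.
In \S~\ref{sec:control} we construct large sets of low geodesics.
In \S~\ref{sec:Hall} we state the rigidity theorem and deduce the results on Lagrange values.
The rigidity theorem is proved in \S~\ref{sec:rigid}, and Theorem~\ref{thm:gap} in \S~\ref{sec:gap}.

\section{Background}\label{sec:background}
\subsection{Basic notation}
Let $G=\PSL(2,\RR)$.
It acts on vectors, taken up to sign, and on $\HH$ by M\"obius maps $z\mapsto g*z$.
Matrices carry the operator norm.
Set
\[
 g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
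 u_s=\begin{pmatrix}1&-s\\0&1\end{pmatrix},\qquad\text{so that } g_tu_sg_{-t}=u_{e^ts}.
\]
A point $x=g\Gamma$ of $G/\Gamma$ lies over $g^{-1}*i$, and its $g_t$-orbit lies over the geodesic from $g^{-1}*\infty$ to $g^{-1}*0$.
Passing to $u_sx$ keeps the backward endpoint and moves the forward endpoint to $g^{-1}*s$.

We use two facts on the critical exponent $\delta(\Delta)$ of a discrete group $\Delta\subset G$.
The endpoints of the rays which are bounded in $\Delta\backslash\HH$ form a set of Hausdorff dimension at most $\delta(\Delta)$, see~\cite{BJ}.
If $\delta(\Delta)\ge1/2$, the bottom of the $L^2$-spectrum of $\Delta\backslash\HH$ is $\delta(\Delta)(1-\delta(\Delta))$, see~\cite{Sul}.
We also use that polygons are \emph{thin}: each side of a hyperbolic polygon with at most five sides, possibly with ideal vertices, lies within a universal distance of the union of the others.

\subsection{Cusps and heights}
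Let $\Gamma\subset G$ be a non-uniform lattice.
A \emph{cusp vector} is a vector $v\ne0$ such that $w\mapsto w+(v\wedge w)v$ generates the stabilizer of $\RR v$ in $\Gamma$.
Cusp vectors form finitely many discrete orbits $\Lambda_e$, one for each cusp $e$.
By Shimizu's lemma, $|v\wedge v'|\ge1$ for cusp vectors $v\ne\pm v'$.
For $x=g\Gamma$ we call the elements of the sets $g\Lambda_e$ the cusp vectors of $x$, and put
\[
 \hgt_e(x)=\max_{v\in g\Lambda_e}|v|^{-2},\qquad \hgt(x)=\max_e\hgt_e(x).
\]
The function $\hgt$ is continuous and proper, and $\log\hgt$ descends to a $1$-Lipschitz function on $\Gamma\backslash\HH$.
The region $\hgt>1$ of $\HH$ is a disjoint union of open horoballs.
If $(1,0)$ is a cusp vector, one of them is $\{\im z>1\}$, and there $\hgt=\im z$.

Define $\ell_e(\tan\theta)$ by the right hand side of~\eqref{eq:LS}, with $v$ running over $\Lambda_e$.
For $v=(p,q)$ and $\alpha=\tan\theta\in\RR$ we have
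\[
 \re(e^{i\theta}v)=(p-\alpha q)\cos\theta,\qquad \im(e^{i\theta}v)=q/\cos\theta+(p-\alpha q)\sin\theta.
\]
Also $|g_tu_\alpha v|^2\ge2|q||p-\alpha q|$, with equality when $e^t=|q|/|p-\alpha q|$.
Hence, if $\alpha$ is not a parabolic point,
\begin{equation}\label{eq:ell}
 \ell_e(\alpha)=\limsup_{(p,q)\in\Lambda_e,\ |q|\to\infty}\frac1{|q||p-\alpha q|}=\limsup_{t\to+\infty}2\hgt_e(g_tu_\alpha\Gamma).
\end{equation}

\subsection{Veech surfaces}\label{sec:veech}
Let $\Gamma$ have finite index in the Veech group of a Veech surface $S$, seen in $G$.
The directions of saddle connections are exactly the directions of cusp vectors~\cite{Vee}.
The shortest saddle connection parallel to $v\in\Lambda_e$ is $\mu_e^{-1/2}v$, where $\mu_e>0$ depends only on $e$.
Therefore
\begin{equation}\label{eq:max}
 L_S(\theta)=\max_e\mu_e\,\ell_e(\tan\theta).
\end{equation}
For the full Veech group, $\max_e\mu_e=\mu(S)$.

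Given $S_1,\dots,S_k$, attach to each commensurability class the intersection of the Veech groups of its members, and let $e$ run over the cusps of all these lattices.
We define $\mu_{ie}$ as the number $\mu_e$ of $S_i$ if $e$ belongs to the class of $S_i$, and as $0$ otherwise.

The following arithmetic facts are needed in \S~\ref{sec:gap}.
The trace field $K$ of $S$ is generated by the trace of any hyperbolic element of the Veech group, and this group can be conjugated into $\SL(2,K)$, see~\cite{KS}.
If $K=\QQ$, the conjugate can be taken commensurable with $\SL(2,\ZZ)$, see~\cite{GJ}.
Finally, $K$ is totally real and there is a \emph{modular embedding}~\cite{Mol,MZ}: for a subgroup $\Gamma\subset\SL(2,K)$ of finite index in the Veech group and for each embedding $\sigma\colon K\to\RR$, there is a holomorphic map
\begin{equation}\label{eq:modular}
 F\colon\HH\to\CC\setminus\RR\qquad\text{with}\qquad F(\gamma*z)=\gamma^\sigma*F(z)\quad(\gamma\in\Gamma).
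\end{equation}

\section{Low geodesics via control functions}\label{sec:control}
Fix $\kappa\in(0,1)$ and $\epsilon_0\in(0,1/2]$.
Until the end of \S~\ref{sec:rigid}, the constants $T,C,C_0,C_1$ and those implied by $O(\cdot)$ depend only on $\kappa$ and $\epsilon_0$.

\subsection{Control functions}
Let $\Gamma_1,\dots,\Gamma_k$ be non-uniform lattices, and let $\lambda_1,\dots,\lambda_k\ge1$.
Put $X_j=G/\Gamma_j$ and $X=\prod_jX_j$, and write $X_B=\prod_{j\in B}X_j$ for a set $B$ of indices.
The group $G$ acts diagonally.
An orbit $Z\subset X_i\times X_j$, with $i\neq j$, is \emph{periodic} if its stabilizers are lattices.
Then $Z$ is a finite cover of $X_i$, the set
\[
 \mathcal M(x)=\{M\in G:(x_i,M^{-1}x_j)\in Z\}
\]
is discrete, and $\mathcal M(gx)=g\mathcal M(x)g^{-1}$.
Let $m(M)$ be the traceless part of $M$.
It is defined up to sign, and it is small exactly when $M$ is close to $\Id$.

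Let $\omega>0$.
By compactness, for $\rho>0$ small enough, whenever $\hgt(x_i)\le\lambda_i$ at most one $M\in\mathcal M(x)$ satisfies $\rho\|m(M)\|^{-1/4}\ge\omega$.
For such a $\rho$ we call
\[
 \eta(x)=\max_{M\in\mathcal M(x)}\rho\,\|m(M)\|^{-1/4}
\]
a \emph{barrier of weight $\omega$} on the pair $(i,j)$.
It is continuous with values in $(0,+\infty]$, and it is infinite exactly when $(x_i,x_j)\in Z$.

\begin{defi}
A \emph{control function} on $X_B$ is a function
\[
 f(x)=4\sum_{j\in B}\bigl(\hgt(x_j)/\lambda_j\bigr)^\kappa+\eta_1(x)+\dots+\eta_n(x),
\]
where the $\eta_l$ are barriers on pairs in $B$, of weights $\omega_l$.
Its \emph{weight} is $b(f)=\sum_{j\in B}\lambda_j^{-\kappa}+\sum_l\omega_l$.
We denote by $f_0$ the control function on $X$ without barriers.
\end{defi}

Sublevel sets of $f$ are compact, and $f(x)<2$ implies $2\hgt(x_j)<\lambda_j$ for $j\in B$.
If $\bg\in G^B$ has equal components on each pair that carries a barrier, and $\|\bg\|$ is the largest norm of its components, then
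\begin{equation}\label{eq:lip}
 f(\bg x)\le\|\bg\|^2f(x).
\end{equation}

\subsection{Cantor sets of low geodesics}

\begin{lem}\label{lem:drift}
If $T$ is large, there is $C$ such that every control function satisfies
\[
 \int_{-1/2}^{1/2}f(g_Tu_\sigma x)\,d\sigma\le\tfrac14f(x)+Cb(f)\qquad\text{whenever }f(x)\le1.
\]
\end{lem}

\begin{proof}
Let $v=(p,q)$ be a unit vector, so that $|g_Tu_\sigma v|^2=e^T(p-\sigma q)^2+e^{-T}q^2$.
If $|q|\le1/2$, this is at least $e^T/4$.
Otherwise fix $\vartheta$ with $1/2<\vartheta<\min(1,1/(2\kappa))$ and bound it below by $\frac14e^{(2\vartheta-1)T}|p-\sigma q|^{2\vartheta}$.
In both cases the integral of $|g_Tu_\sigma v|^{-2\kappa}$ tends to $0$ as $T\to\infty$, uniformly in $v$.

Next let $m$ be a traceless matrix of norm one.
The upper right entry of $\Ad(g_Tu_\sigma)m$ is $e^T$ times a polynomial in $\sigma$ of degree at most two, whose norm is bounded below.
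So the integral of $\|\Ad(g_Tu_\sigma)m\|^{-1/4}$ is $O(e^{-T/4})$.

Take $T$ such that both integrals are at most $1/4$.
In the maximum defining $\hgt(x_j)$ all terms but one are at most $1$, and in the maximum defining a barrier all terms but one are at most $\omega$.
After applying $g_Tu_\sigma$, these terms contribute $O(b(f))$ in total.
The remaining terms are contracted by the two estimates above.
\end{proof}

We fix $T$ so large that, in addition, $\lfloor e^T/12\rfloor>\max(2,e^{(1-\epsilon_0)T})$.

\begin{lem}\label{lem:game}
There is $C_0\ge1$ with the following property.
If $f$ is a control function and $f(x)+b(f)\le1/C_0$, there is a set $\Sigma_f(x)\subset[-1,1]$ such that
\[
 f(g_tu_sx)\le C_0\bigl(e^{-t/C_0}f(x)+b(f)\bigr)\qquad\text{for }s\in\Sigma_f(x),\ t\ge0.
\]
This set has Hausdorff dimension greater than $1-\epsilon_0$, and for every $n$ it contains $2^n$ points at mutual distance at least $e^{-nT}$.
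\end{lem}

\begin{proof}
Put $x^{(0)}=x$, and suppose that $f(x^{(n)})\le1$.
By Lemma~\ref{lem:drift} and Markov's inequality, the set of $\sigma\in[-\frac12,\frac12]$ with
\begin{equation}\label{eq:step}
 f(g_Tu_\sigma x^{(n)})\le\tfrac12f(x^{(n)})+2Cb(f)
\end{equation}
has measure at least $1/2$.
So it contains $\lfloor e^T/12\rfloor$ points at mutual distance at least $3e^{-T}$.
Let $\sigma_n$ be any of them, and put $x^{(n+1)}=g_Tu_{\sigma_n}x^{(n)}$.
By induction $f(x^{(n)})\le2^{-n}f(x)+4Cb(f)\le1$.

Let $\Sigma_f(x)$ be the set of the sums $s=\sum_n\sigma_ne^{-nT}$.
For $nT\le t\le(n+1)T$ we have $g_tu_sx=g_{t-nT}u_{s'}x^{(n)}$ with $|s'|\le1$, so the bound follows from~\eqref{eq:lip}.
Two sequences which first differ at the index $n$ give sums at distance at least $e^{-(n+1)T}$.
This yields the last assertion and, by the mass distribution principle, the dimension bound.
\end{proof}

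We take $C_0$ large enough that the proof still works if each of its estimates has an extra error $b(f)$.
From now on $b>0$ is a constant, small in terms of $\kappa$ and $\epsilon_0$, so that every quantity denoted by $O(b)$ below is less than $1/(4C_0)$.

\section{Existence of a joint Hall ray}\label{sec:Hall}
A family $(\Gamma_j)$ of non-uniform lattices \emph{has gap $\epsilon_0$} if the conclusion of Theorem~\ref{thm:gap} holds with this constant for every pair of distinct indices.
Non-constant real analytic functions $\phi_j$ on an open interval $I$ are \emph{independent} if there are no $i\ne j$ and $M\in\PGL(2,\RR)$ such that $\phi_j=M*\phi_i$ identically and $M\Gamma_iM^{-1}\cap\Gamma_j$ is a lattice.

\begin{thm}\label{thm:lattices}
Let $(\Gamma_j)$ be a finite or countable family with gap $\epsilon_0$, let the $\phi_j$ be independent, and let $\lambda_j\ge1$ satisfy $\sum_j\lambda_j^{-\kappa}\le b/2$.
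For each $j$ and each cusp $e$ of $\Gamma_j$ choose $l_{j,e}\in[\lambda_j,+\infty]$.
Then the set of $s$ such that $\ell_e(\phi_j(s))=l_{j,e}$ for all $j$ and $e$ is dense in $I$.
\end{thm}

We keep these hypotheses until the end of \S~\ref{sec:rigid}.
Only the first $k$ lattices are used at any one time.
We begin with the two ingredients of the proof.

\subsection{Saturated sets}
For $w\in\RR^k$ put $\bu_w=(u_{w_1},\dots,u_{w_k})$, and let $\one=(1,\dots,1)$.
For a control function $f$ set
\[
 f^-(x)=\sup_{t\ge0}f(g_{-t}x),\qquad\text{and let}\qquad H=f_0^-.
\]
These functions are lower semicontinuous.
A closed set $\Omega\subset X$ is \emph{saturated} if $y\in\Omega$ and $H(g_tu_sy)\le1$ imply $g_tu_sy\in\Omega$.
The next result, proved in \S~\ref{sec:rigid}, allows us to move the $k$ coordinates separately.

\begin{thm}[Rigidity]\label{thm:rigid}
Let $\Omega$ be saturated.
Suppose that, for every control function $f$ on $X$ with $b(f)\le b$, some point of $\Omega$ satisfies $f^-\le C_0b$.
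Then there is $y$ with $H(y)\le C_0b$ such that $g_t\bu_wy\in\Omega$ for all $t\in\RR$ and $w\in\RR^k$ with $H(g_t\bu_wy)<1$.
\end{thm}

\subsection{One excursion of given height}
The second ingredient concerns a single lattice.
It takes the place of Hall's theorem on sums of Cantor sets.

\begin{prop}\label{prop:excursion}
Let $y\in G/\Gamma$ and $h\ge1$ satisfy $\hgt(g_{-t}y)\le h$ for $t\ge0$.
Let $e$ be a cusp, $l\ge1$ and $\epsilon>0$.
There are $w\in\RR$ and a cusp vector $v_*$ of $u_wy$, belonging to $e$, such that
\[
 \Bigl|\max_{t\in\RR}2|g_tv_*|^{-2}-l\Bigr|<\epsilon,
\]
while $|g_tv|^{-2}=O(h)$ for all $t\in\RR$ and all other cusp vectors $v$ of $u_wy$.
\end{prop}

\begin{proof}
Conjugate so that $(1,0)\in\Lambda_e$.
Let $\HH_0\subset\HH$ be the set $\hgt\le1$.
It is connected and cocompact, and it meets every ray of bounded height arbitrarily far out.
Let $\xi$ be the backward endpoint of a lift of $y$, and let $o\in\HH_0$ lie on its backward ray.
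Let $D$ be the compact set of points of $\HH_0$ which are at least as close to $o$ as to any other point of $\Gamma*o$.
A segment from $o$ to a point of $D$ has height at most $2$.
Otherwise it would enter and leave some horoball at horocyclic distance greater than $1$, and a parabolic element would shorten it.

Since $\HH_0$ is connected, $\Gamma$ is generated by the elements $\gamma$ with $\gamma*D\cap D\ne\varnothing$.
One of them, say $\gamma_0$, moves $\xi$.
By thinness of polygons, the rays from any $\zeta\in D$ to $\xi$ and to $\gamma_0*\xi$ have height $O(h)$.
By compactness, the angle between them is bounded below.
Thus from every point of $\HH_0$ there is a ray of height $O(h)$ which ends in $\Gamma*\xi$ and whose angle with the upward vertical is bounded below.

Now apply Lemma~\ref{lem:game} on $G/\Gamma\times G/\Gamma$, with two large constants in place of the $\lambda_j$, to the point $(\Gamma,u_l\Gamma)$.
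Both of its coordinates have height $1$.
We obtain $s$ such that the vertical rays from $s+i$ to $s$ and from $s+l+i$ to $s+l$ have height $O(1)$.
Choose points $\zeta_n\in\HH_0$ on the first ray which tend to $s$.
From each $\zeta_n$ draw a ray as above, ending at $\xi_n\in\Gamma*\xi$.
The bound on the angle gives $\xi_n\to s$.
By thinness, the vertical ray from $\xi_n+i$ to $\xi_n$ has height $O(h)$.

For large $n$ consider the geodesic from $\xi_n$ to $s+l$.
It lies under the orbit of some $u_wy$, and the maximum of $2\im z$ along it tends to $l$.
Its part in $\{\im z>1\}$ meets no other horoball.
Its remaining part is within distance $1$ of the two vertical rays.
Take for $v_*$ the vector corresponding to $\infty$.
\end{proof}

\subsection{Tame parameters}
We work near a point where $\phi_1',\dots,\phi_k'$ do not vanish.
Replacing $\phi_j$ by $-\phi_j$ and $\Gamma_j$ by its mirror image when necessary, we assume that these derivatives are positive.
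Define $x(s,t)\in X$ by
\[
 x(s,t)_j=g_{t-\log\phi_j'(s)}\,u_{\phi_j(s)}\Gamma_j.
\]
By Taylor's formula, if $s'=s+e^{-t}\sigma$, then
\begin{equation}\label{eq:taylor}
 x(s',t)_j=g_{o(1)}\,u_{\sigma(1+o(1))}\,x(s,t)_j\qquad\text{as }s'-s\to0,
\end{equation}
uniformly in $t$ and locally uniformly in $s$.
We call $s$ \emph{tame} if
\[
 \limsup_{t\to\infty}f_0(x(s,t))\le C_0b.
\]
A \emph{starting time} for a tame $s$ is a number $t_*$ such that $f_0(x(s,t))\le2C_0b$ for all $t\ge t_*$.

\begin{lem}\label{lem:restart}
Let $f$ be a control function on $X$ with $b(f)\le b$.
If $\tau$ is large enough, locally uniformly in $s$, and $f(x(s,\tau))=O(b)$, then uncountably many $s'$ with $|s'-s|\le e^{-\tau}$ satisfy
\[
 f(x(s',t))=O(b)\quad\text{for }t\ge\tau,\qquad \limsup_{t\to\infty}f(x(s',t))\le C_0b.
\]
\end{lem}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:game} with $s_0=s$, $s_{n+1}=s_n+e^{-\tau-nT}\sigma_n$ and $x^{(n)}=x(s_n,\tau+nT)$.
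By~\eqref{eq:taylor}, the point $x^{(n+1)}$ differs from $g_Tu_{\sigma_n}x^{(n)}$ by an element of $G^k$ which is uniformly close to the identity.
The same holds at intermediate times.
Since $f$ is uniformly continuous near $\{f\le1\}$, the errors are at most $b(f)$.
\end{proof}

We say that $s'$ is obtained by \emph{restarting} at time $\tau$.
Suppose in addition that $f_0(x(s,t))=O(b)$ for $\tau'\le t\le\tau$, with $\tau'\geq 0$.
By~\eqref{eq:taylor} we then have $f_0(x(s',t))=O(b)$ for all $t\ge\tau'$.
Moreover, for $t\le\tau'$ the points $x(s',t)$ and $x(s,t)$ are uniformly close when $\tau-\tau'$ is large.
In particular, restarting a tame parameter late enough preserves the condition $\sup_{t\ge t_*}f_0(x(s,t))<1$.

Fix a tame $s_*$ and a starting time $t_*$.
Let $\Omega$ be the set of limits of the sequences $x(s_n,t_n)$ such that
\begin{equation}\label{eq:Omega}
 s_n\to s_*,\qquad t_n\to\infty,\qquad\limsup_{n\to\infty}\ \max_{t_*\le t\le t_n}f_0(x(s_n,t))\le1.
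\end{equation}

\begin{lem}\label{lem:source}
The set $\Omega$ satisfies the hypotheses of Theorem~\ref{thm:rigid}.
\end{lem}

\begin{proof}
A diagonal argument shows that $\Omega$ is closed.
Let $y=\lim x(s_n,t_n)$ as above, and let $H(g_\tau u_\sigma y)\le1$.
With $s_n'=s_n+e^{-t_n}\sigma$ we have $x(s_n',t_n+\tau)\to g_\tau u_\sigma y$.
Fix a large $R$.
On $[t_n-R,t_n+\tau]$ the new paths converge to a piece of the backward orbit of $g_\tau u_\sigma y$.
Before time $t_n-R$ they are within $O(|\sigma|e^{-R})+o(1)$ of the old paths.
Letting $R\to\infty$, we see that~\eqref{eq:Omega} persists.
So $\Omega$ is saturated.

Next we claim that, for every $f$ with $b(f)\le b$, there are $s$ arbitrarily close to $s_*$ with
\begin{equation}\label{eq:claim}
 \sup_{t\ge t_*}f_0(x(s,t))<1,\qquad\limsup_{t\to\infty}f(x(s,t))\le C_0b.
\end{equation}
Limits of sufficiently late points on these paths then lie in $\Omega$ and satisfy $f^-\le C_0b$.

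We add the barriers one at a time, starting with $f=f_0$ and $s=s_*$.
Let $s$ satisfy~\eqref{eq:claim} for $f$.
Let $\eta$ be a further barrier, of weight $\omega$, attached to the periodic orbit of $(h_i\Gamma_i,h_j\Gamma_j)$.
Every $M'$ in the countable set $\Gamma_jh_j^{-1}h_i\Gamma_i$ conjugates $\Gamma_i$ to a group commensurable with $\Gamma_j$.
By independence and analyticity, only countably many parameters satisfy $\phi_j(s)=M'*\phi_i(s)$ for one of these $M'$.
After restarting, we may assume that $s$ is not among them.

Suppose that $\eta(x(s,t))>2\omega$ for all large $t$.
By the uniqueness in the definition of $\eta$, and by continuity, the maximum is then attained at $g_tMg_{-t}$ for a fixed $M\in\mathcal M(x(s,0))$.
These conjugates stay bounded, so $M$ is lower triangular and fixes $0$.
Write $x(s,0)_i=gh_i\Gamma_i$ and $x(s,0)_j=Mgh_j\Gamma_j$.
Comparing forward endpoints, we find
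\[
 \phi_i(s)\in\Gamma_ih_i^{-1}g^{-1}*0,\qquad\phi_j(s)\in\Gamma_jh_j^{-1}g^{-1}*0,
\]
contrary to the choice of $s$.
Hence $(f+\eta)(x(s,\tau))=O(b)$ for arbitrarily large $\tau$.
Restarting at such a time proves the claim for $f+\eta$.
\end{proof}

\begin{prop}\label{prop:step}
Let $j\le k$, let $e$ be a cusp of $\Gamma_j$, let $\lambda_j\le l<\infty$ and let $\epsilon>0$.
There are tame parameters $s$ arbitrarily close to $s_*$ such that
\[
 \Bigl|\sup_{t\ge t_*}2\hgt_e(x(s,t)_j)-l\Bigr|<\epsilon,
\]
while $2\hgt_{e'}(x(s,t)_i)<\lambda_i$ for all $t\ge t_*$, all $i\le k$ and all $(i,e')\ne(j,e)$.
\end{prop}

\begin{proof}
Let $y$ be given by Theorem~\ref{thm:rigid} for the set $\Omega$ above.
Choose $w_j$ by applying Proposition~\ref{prop:excursion} to $y_j$.
Here we can take $h$ with $(h/\lambda_j)^\kappa=O(b)$.
For the other coordinates of $w$ take a common value, given by Lemma~\ref{lem:game} on the product of the other factors.
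Along the whole orbit of $\bu_wy$, all cusp vectors except $v_*$ then contribute $O(b)$ to $f_0$.
Since $|g_tv_*|\to\infty$ as $t\to\pm\infty$, for large $\tau$ the point $y^*=g_{-\tau}\bu_wy$ satisfies $H(y^*)=O(b)$.
So $y^*\in\Omega$.
The excursion of $v_*$ lies in the future of $y^*$, and $f_0(g_ty^*)=O(b)$ for all large $t$.

Write $y^*=\lim x(s_n,t_n)$ as in~\eqref{eq:Omega}.
Let $R_n\to\infty$ so slowly that $x(s_n,t_n+t)$ is uniformly asymptotic to $g_ty^*$ for $0\le t\le R_n$.
Restart $s_n$ at time $t_n+R_n$.
For large $n$, the resulting path has $f_0<2$ from $t_*$ to $t_n$.
It then follows the excursion of $y^*$ as closely as we wish, and afterwards it has $f_0=O(b)$.
\end{proof}

\subsection{Concluding arguments}
The constraint on each lattice only has to hold eventually.
This lets us bring in the lattices one by one.

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
We use two operations on a tame parameter $s_*$ with starting time $t_*$.
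Each moves the parameter arbitrarily little.
The first is Proposition~\ref{prop:step}.

The second increases $k$ by one.
After a restart, we may assume that $\phi_{k+1}'(s)\ne0$ and that $\phi_{k+1}(s)$ is not parabolic for $\Gamma_{k+1}$.
The new coordinate then has height at most $1$ at arbitrarily large times.
Restarting at such a time with $k+1$ factors, we obtain a parameter which is tame for $k+1$ factors.
The first $k$ coordinates still satisfy $2\hgt(x(s,t)_i)<\lambda_i$ for $t\ge t_*$.

Begin with $k=0$ and with any subinterval of $I$.
At stage $n$, bring in $\Gamma_n$ if it exists.
Then apply Proposition~\ref{prop:step}, with $\epsilon=1/n$, to each cusp $e$ of each lattice $\Gamma_j$ in use.
Take $l=l_{j,e}$ if this number is finite, and $l=n\lambda_j$ otherwise.

After each operation choose a new starting time $t_*'>t_*+1$, later than the excursion if there was one.
The strict inequalities obtained on $[t_*,t_*']$, and the inequality $f_0(x(s,t_*'))<1$, hold on a compact neighbourhood of the new parameter.
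Perform all later operations in the interior of this neighbourhood.

Let $s$ lie in all these nested neighbourhoods.
No $\phi_j(s)$ is parabolic, because the $j$-th coordinate returns to a compact set at the starting times.
By construction, $\limsup_{t\to\infty}2\hgt_e(x(s,t)_j)=l_{j,e}$.
The theorem follows from~\eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cone} and of Corollary~\ref{cor:powers}]
By Theorem~\ref{thm:gap}, the Veech groups of a family satisfying (F) have a gap $\epsilon_0$, which depends only on the orbits in (F).
Put $c=b/4$ and $\phi_j(s)=s$.
Take $\lambda_j=L_j/\mu(S_j)$ when $L_j$ is finite, and choose the other $\lambda_j$ so that they contribute at most $b/4$ to $\sum_j\lambda_j^{-\kappa}$.
Theorem~\ref{thm:lattices} with $l_{j,e}=L_j/\mu_e$, together with~\eqref{eq:max}, gives Theorem~\ref{thm:main}.
The corollary follows in the same way with $\Gamma_n=\PSL(2,\ZZ)$ and $\phi_n(s)=s^n$, since these functions have distinct degrees.

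For Theorem~\ref{thm:cone}, formula~\eqref{eq:max} gives $\cL(S_1,\dots,S_k)\subset\mathcal C$.
Conversely, let $(L_i)\in\mathcal C\cap[r,+\infty]^k$, and put $l_e=\min\{L_i/\mu_{ie}:\mu_{ie}>0\}$.
This vector dominates every solution of the system $\max_e\mu_{ie}l_e=L_i$, so it is itself a solution.
Its entries are at least $r/\max\mu_{ie}$.
For large $r$ they are therefore realized by Theorem~\ref{thm:lattices}, applied to the lattices attached to the commensurability classes.
Finally, rows of $(\mu_{ie})$ have equal supports for commensurable surfaces and disjoint supports otherwise.
This gives the last assertion.
\end{proof}

\section{Rigidity of saturated sets}\label{sec:rigid}
In this section we prove Theorem~\ref{thm:rigid}.
The plan is to enlarge, one dimension at a time, the space of unipotent moves that stay in $\Omega$.
The enlargement can fail only on finitely many periodic orbits, and we avoid these by means of barriers.
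Vectors in $\RR^k$ carry the supremum norm.

\subsection{The sets $\Omega_W$}
For a subspace $W\subset\RR^k$ containing $\one$, let $P_W$ be the group $\{g_t\bu_w:t\in\RR,\ w\in W\}$, and set
\[
 \Omega_W=\{y:H(y)\le1/2,\text{ and }py\in\Omega\text{ for all }p\in P_W\text{ with }H(py)<1\}.
\]
Thus $\Omega_{\RR\one}=\Omega\cap\{H\le1/2\}$.
If $y\in\Omega_W$, $p\in P_W$ and $H(py)\le1/2$, then $py\in\Omega_W$.
We shall use this repeatedly.

\begin{lem}\label{lem:local}
The set $\Omega_W$ is closed.
Suppose that $f_0(g_ty)\le1/2$ for all $t\in\RR$, and that $\bu_wy\in\Omega$ for all small $w\in W$.
Then every limit point of $g_ty$, as $t\to+\infty$, lies in $\Omega_W$.
\end{lem}

\begin{proof}
Let $y_n\to z$ with $H(y_n)\le1/2$, and let $p=g_\tau\bu_w$ satisfy $H(pz)<1$.
We have $g_{-t}py_n=\bu_{e^{\tau-t}w}g_{\tau-t}y_n$, so $f_0(g_{-t}py_n)\le3/4$ for all large $t$, uniformly in $n$.
For bounded $t$ we use continuity.
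Thus $H(py_n)<1$ for large $n$, and the first assertion follows.
For the second take $y_n=g_{t_n}y$.
Then $py_n=g_{\tau+t_n}\bu_{e^{-t_n}w}y$ lies in $\Omega$ for large $n$, by saturation.
\end{proof}

The sets of indices whose coordinate projections preserve $W$ form a Boolean algebra.
We call its atoms \emph{blocks}.
Then $W=\bigoplus_BW_B$ with $\one_B\in W_B\subset\RR^B$.
A diagonal matrix on $\RR^B$ which preserves $W_B$ is scalar, because its spectral projections preserve $W_B$.
If $w_i=w_j$ on $W$, then $i$ and $j$ lie in the same block.
We say that $W$ has \emph{partition type} if every $W_B$ is a line.

Until \S~\ref{sec:induction} we fix $W$ and a control function $f$ on $X$, with $b(f)\le b$, whose barriers are on pairs with $w_i=w_j$ on $W$.
So $f=\sum_Bf_B$, where $f_B$ is a control function on $X_B$, and~\eqref{eq:lip} applies to all elements of $P_W$.
Consider the compact set
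\[
 Q=\{y:f_B^-(y)\le2C_0b(f_B)\text{ for every block }B\}.
\]
Let $f^-(y)=O(b)$.
A vector $w\in W_B$ is \emph{admissible} for $y$ if
\[
 w=w_0+s\one_B,\qquad w_0\in W_B,\quad|w_0|\le1,\quad s\in\Sigma_{f_B}(\bu_{w_0}y).
\]
A vector of $W$ is admissible if all its components are.
Admissible vectors are Zariski dense in $W$, because the sets $\Sigma_{f_B}$ are infinite.
For admissible $w\in W_B$, Lemma~\ref{lem:game} and~\eqref{eq:lip} give
\begin{equation}\label{eq:adm}
\begin{aligned}
 f_B(g_t\bu_wy)&=O\bigl(f_B^-(y)+b(f_B)\bigr)&&\text{for all }t\in\RR,\\
 f_B(g_t\bu_wy)&\le C_0b(f_B)+O(e^{-t/C_0})&&\text{for }t\ge0.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:pairs}
There is $C_1\ge2C_0$ such that the following holds for $y\in Q$ and every block $B$.
There are points $y_n=\bu_{r_n\one_B}y$ with $f^-(y_n)\le C_1b$, and elements $\bg_n\to\Id$ of $G^B$ with $y_{n+1}=\bg_ny_n$, such that all components of $\bg_n$ have non-zero lower left entry.
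\end{lem}

\begin{proof}
Take $r=e^\tau s$, where $s\in\Sigma_{f_B}(g_{-\tau}y)$ is bounded away from $0$, and let $\tau\to\infty$.
By~\eqref{eq:adm}, the points $\bu_{r\one_B}y$ have $f^-=O(b)$.
Extract a convergent sequence $y_n$ with $|r_{n+1}-r_n|\to\infty$.
Suppose that the $j$-th component $g$ of $\bg_n$ is upper triangular.
Then $u_{r_n-r_{n+1}}g$ is a non-trivial upper triangular element which fixes the $j$-th coordinate of $y_n$, and its trace is close to $\pm2$.
For large $n$ it must be parabolic.
So this coordinate has a horizontal cusp vector, which contradicts $H(y_n)<\infty$.
\end{proof}

Both drift arguments rest on one identity.
Let the components of $\bg$ have bottom rows $(c_j,d_j)$, and let $\bg*w$ denote the coordinatewise M\"obius action.
Then
\begin{equation}\label{eq:identity}
 \bu_{\bg*w}\,\bg=\beta\,\bu_w,\qquad\text{where }
 \beta_j=\begin{pmatrix}(c_jw_j+d_j)^{-1}&0\\c_j&c_jw_j+d_j\end{pmatrix}.
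\end{equation}
For $\bg$ near the identity we take $d_j$ near $1$.
Let $\pi$ be the orthogonal projection onto $W^\perp$.

\subsection{Polynomial drift}
Call $Y\subset\{H\le1/4\}$ a \emph{$W$-set} if it is closed, meets $Q$, and contains every point $\bu_wy$ with $y\in Y$, $w\in W$ and $H(\bu_wy)\le1/4$.
Let $g_t^B$ be $g_t$ acting on the coordinates in $B$ only.
The group
\[
 \mathcal G_B=\{\bu_vg^B_t:\ v\in W^\perp\cap\RR^B,\ t\in\RR\}
\]
normalizes $\{\bu_w:w\in W\}$.

\begin{lem}\label{lem:poly}
Let $Y$ be a $W$-set and $B$ a block.
There are elements $p\ne\Id$ of $\mathcal G_B$, arbitrarily close to $\Id$, such that $z$ and $pz$ lie in $Y\cap Q$ for some $z$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:pairs} to a point of $Y\cap Q$.
The points $y_n$ lie in $Y$.
Writing $(c_j,d_j)$ for the bottom rows of $\bg_n$, define
\[
 \Phi_n(w)=\bigl((c_jw_j+d_j-1)_{j\in B},\ \pi(\bg_n*w)\bigr),\qquad w\in W_B.
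\]
Fix a small $\epsilon>0$, and let $R_n$ be the least $R$ with $\max_{|w|\le3R}|\Phi_n(w)|=\epsilon$.
It is finite because $c_j\ne0$.
Moreover $R_n\to\infty$ and $|c_j|R_n\le\epsilon$.

On the ball $|w|\le3$, the maps $\Phi_n(R_nw)$ are rational of bounded degree, and their denominators are products of affine functions with values in $[1-\epsilon,1+\epsilon]$.
So a subsequence converges uniformly to a rational map $\Phi\ne0$.
Choose $w_0$ with $|w_0|\le1$ and $\Phi(w_0)\ne0$.
Then $s\mapsto\Phi(w_0+s\one_B)$ has finitely many zeros in $[-1,1]$.
Put $\tau_n=\log R_n$.
By the last assertion of Lemma~\ref{lem:game}, we can choose vectors $w_0+s_n\one_B$, admissible for $g_{-\tau_n}y_n$, which converge along a subsequence to a vector $w_\infty$ with $\Phi(w_\infty)\ne0$.

Set $w_n=R_n(w_0+s_n\one_B)$ and $v_n=\pi(\bg_n*w_n)$, and let $w_n'=\bg_n*w_n-v_n\in W_B$.
By~\eqref{eq:identity}, the points $z_n=\bu_{w_n}y_n$ and $z_n'=\bu_{w_n'}\bg_ny_n$ satisfy
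\[
 z_n'=\bu_{-v_n}\beta_nz_n.
\]
By~\eqref{eq:adm} we have $f^-(z_n)=O(b)$.
For $0\le t\le\tau_n$ the element $g_{-t}\bu_{-v_n}\beta_ng_t$ is bounded, since $|c_j|R_n\le\epsilon$.
For $t\ge\tau_n$ the point $g_{-t}z_n'$ is a bounded translate of $g_{-t}y_{n+1}$, since $|w_n'|=O(R_n)$.
Hence $H(z_n')=O(b)$, and both $z_n$ and $z_n'$ lie in $Y$.

Passing to a subsequence, we obtain points $z$ and $pz$ of $Y$.
Here $p=\bu_{-v}a$, where $a$ has components $\operatorname{diag}(a_j^{-1},a_j)$ and $((a_j-1)_j,v)=\Phi(w_\infty)$.
Thus $p\ne\Id$, and $p\to\Id$ as $\epsilon\to0$.
For fixed $w\in W_B$, the difference $\bg_n*(w_n+w)-\bg_n*w_n$ converges to $(a_j^{-2}w_j)_j$, and its image under $\pi$ has norm at most $2\epsilon$.
As $w$ is arbitrary, the diagonal matrix $(a_j^{-2})$ preserves $W_B$.
It is therefore scalar, and $p\in\mathcal G_B$.

Finally, \eqref{eq:adm} gives $f_B^-(z)\le C_0b(f_B)$, and the other blocks have not moved.
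Conjugation by $g_{-t}$, $t\ge0$, keeps $p$ small.
So $z,pz\in Q$ for small $\epsilon$, by uniform continuity of $f_B$.
\end{proof}

We now make the following assumption.
\begin{itemize}
\item[(M)] If $W'\supsetneq W$, no point of $\Omega_{W'}$ satisfies $f^-\le C_0b$.
\end{itemize}

\begin{lem}\label{lem:nodisp}
Assume {\rm(M)}.
If $v\in W^\perp$ is non-zero and small enough, there is no $z\in Q\cap\Omega_W$ with $\bu_vz\in\Omega_W$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be an open neighbourhood of $\Id$ in $\prod_B\mathcal G_B$ such that, for $q\in\mathcal U$, we have $H(qy)\le2H(y)$ for all $y$, and $f^-(qy)=O(b)$ for $y\in Q$.
Suppose that $\bu_v\in\mathcal U$ and that $z$ exists.
Then
\[
 \{y\in\Omega_W:H(y)\le1/4,\ \bu_vy\in\Omega_W\}
\]
is a $W$-set.
By Zorn's lemma and compactness of $Q$, it contains a minimal $W$-set $Y$.
The set
\[
 \mathcal S=\{q\in\mathcal U:qY\subset\Omega_W\}
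\]
is closed in $\mathcal U$ and contains $\Id$ and $\bu_v$.
If $q\in\mathcal S$ and $g_tq\in\mathcal U$, then $g_tq\in\mathcal S$.

If $q\in\mathcal U$ sends one point of $Y\cap Q$ into $\Omega_W$, then $\{y\in Y:qy\in\Omega_W\}$ is a $W$-set, and so $q\in\mathcal S$ by minimality.
Hence, for $p$ as in Lemma~\ref{lem:poly} and $q\in\mathcal S$, the elements $qp^{\pm1}$ lie in $\mathcal S$ whenever they lie in $\mathcal U$.
Iterate this, and let $p\to\Id$ along a sequence whose logarithms converge in direction.
For each block we obtain a non-trivial one-parameter subgroup $p_B(t)$ of $\mathcal G_B$ such that $qp_B(t)\in\mathcal S$ for every $q\in\mathcal S$ and all $t$ sufficiently small in terms of $q$.

We claim that $\mathcal S$ contains a segment $\{\bu_{v'+\sigma n}:\sigma\text{ small}\}$ with $0\ne n\in W^\perp$.
This is clear if some $p_B$ is unipotent.
Otherwise, after rescaling, $p_B(t)=\bu_{v_B}g_t^B\bu_{-v_B}$ with $v_B\in W^\perp\cap\RR^B$.
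Put $v_0=\sum_Bv_B$.
For $v'\in\{0,v\}$ and small $t$, the set $\mathcal S$ contains
\[
 g_t\,\bu_{v'}\prod_Bp_B(-t)=\bu_{e^t(v'+v_0)-v_0}.
\]
One of the two vectors $v'+v_0$ is non-zero, and the claim follows.

Take $z\in Y\cap Q$ and $s\in\Sigma_f(\bu_{v'}z)$, and put $y=u_s\bu_{v'}z$.
Along the whole orbit of $y$ we have $f=O(b)$.
The segment shows that $\bu_wy\in\Omega$ for all small $w$ in $W'=W+\RR n$.
By Lemma~\ref{lem:local}, the forward limit points of $y$ lie in $\Omega_{W'}$.
They satisfy $f^-\le C_0b$ by Lemma~\ref{lem:game}, contradicting (M).
\end{proof}

\subsection{Exponential drift}
Let $Q_1$ be the compact set $\{y\in\Omega_W:f^-(y)\le C_1b\}$.
We enlarge $C_1$, if necessary, so that $f\le C_1b$ along the whole orbit of $u_sy$ whenever $f^-(y)\le C_0b$ and $s\in\Sigma_f(y)$.

\begin{lem}\label{lem:exp}
Assume {\rm(M)}.
If $\bg\in G^k$ is close enough to $\Id$ and $Q_1\cap\bg Q_1\ne\varnothing$, then the rational map $w\mapsto\bg*w$ preserves $W$.
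\end{lem}

\begin{proof}
Otherwise there are $y_n,\bg_ny_n\in Q_1$ with $\bg_n\to\Id$, and vectors $w_n\in W$, admissible for $y_n$, with $v_n=\pi(\bg_n*w_n)\ne0$.
The $w_n$ are bounded, so $v_n\to0$.
Fix a small $\epsilon>0$ and define $t_n\to\infty$ by $e^{t_n}|v_n|=\epsilon$.
With $w_n'=\bg_n*w_n-v_n\in W$, identity~\eqref{eq:identity} gives
\[
 g_t\bu_{w_n'}\bg_ny_n=\bu_{-e^tv_n}\,(g_t\beta_ng_{-t})\,g_t\bu_{w_n}y_n.
\]
Here $g_t\beta_ng_{-t}\to\Id$ uniformly for $t\ge0$.
So $f_0=O(b)$ on the left hand side for $0\le t\le t_n$.
The same holds for $t\le0$, because $w_n'$ is bounded and $\bg_ny_n\in Q_1$.
Thus $g_{t_n}\bu_{w_n}y_n$ and $g_{t_n}\bu_{w_n'}\bg_ny_n$ both lie in $\Omega_W$.
Along a subsequence they converge to $z$ and $\bu_vz$, with $v\in W^\perp$ and $|v|=\epsilon$.
By~\eqref{eq:adm} we have $z\in Q$.
This contradicts Lemma~\ref{lem:nodisp}.
\end{proof}

\begin{prop}\label{prop:periodic}
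Assume {\rm(M)}, and suppose that the set
\[
 E=\{y\in\Omega_W:f^-(y)\le C_0b\}
\]
is not empty.
Then $W$ has partition type.
If $i\ne j$ lie in the same block, the projection of $E$ to $X_i\times X_j$ is contained in finitely many periodic orbits.
\end{prop}

\begin{proof}
Move a point of $E$ by an admissible vector of $W$ and take a forward limit point.
This point lies in $Q\cap\Omega_W$.
By Lemmas~\ref{lem:pairs} and~\ref{lem:exp}, each $W_B$ is then preserved by an element $\bg\in G^B$ with all $c_j\ne0$.

Consider the distinct linear forms among the restrictions of the coordinates to $W_B$.
They are pairwise non-proportional, because they all equal $1$ on $\one_B$.
A linear relation among them would give the same relation among the corresponding rational functions $(\bg*w)_j$.
But these functions have poles along distinct hyperplanes $c_jw_j+d_j=0$.
So the distinct forms are linearly independent.
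Since $B$ is a block, there is only one of them, and $W_B$ is a line.

An element $\bg$ as in Lemma~\ref{lem:exp} therefore has equal $i$-th and $j$-th components.
By compactness, the projection of $Q_1$ to $X_i\times X_j$ is covered by finitely many sets $Vx$, with $V\subset G$ compact.
In particular it meets only finitely many orbits.
Let $y\in E$, and let $\Delta$ be the stabilizer of $(y_i,y_j)$.
For $s\in\Sigma_f(y)$ the orbit of $u_sy$ stays in $Q_1$, so it is bounded in $G/\Delta$.
Hence
\[
 \delta(\Delta)\ge\dim\Sigma_f(y)>1-\epsilon_0.
\]
Since the family has gap $\epsilon_0$, the group $\Delta$ is a lattice.
\end{proof}

\subsection{The induction}\label{sec:induction}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that no point of $\Omega_{\RR^k}$ has $H\le C_0b$.
Let $m$ be the number of partitions of $\{1,\dots,k\}$.
For every subspace $W\ni\one$ we construct a finite sum $\eta_W$ of barriers, on pairs with $w_i=w_j$ on $W$.
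It will be zero unless $W$ has partition type, and its total weight will be at most $b/(2m)$.
We require that
\begin{equation}\label{eq:star}
 \text{no point of $\Omega_W$ has $f_W^-\le C_0b$,}\qquad\text{where }f_W=f_0+\sum_{W'\supset W}\eta_{W'}.
\end{equation}
The sum includes $W'=W$, and $b(f_W)\le b$.

We proceed by descending induction on $\dim W$.
For $W=\RR^k$ take $\eta_W=0$.
For smaller $W$ put $f=f_0+\sum_{W'\supsetneq W}\eta_{W'}$.
Its barriers are on pairs with $w_i=w_j$ on $W$, and $f\ge f_{W'}$ for every $W'\supsetneq W$.
So (M) holds by the inductive hypothesis.
If the set $E$ of Proposition~\ref{prop:periodic} is empty, take $\eta_W=0$.
Otherwise $W$ has partition type, and some block contains two indices.
Let $\eta_W$ be a sum of barriers of small weight, one for each periodic orbit given by the proposition for these indices.
Then $\eta_W=+\infty$ on $E$, and~\eqref{eq:star} holds.

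For $W=\RR\one$, property~\eqref{eq:star} contradicts the hypothesis of the theorem.
\end{proof}

\section{Intersections of Veech groups}\label{sec:gap}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The mirror image of a Veech surface is a Veech surface, so it suffices to consider $g\in G$.
We may conjugate each $\Gamma_i$ and pass to subgroups of finite index.
Thus we assume that $\Gamma_i$ is torsion free and has entries in its trace field.

Put $\Delta=\Gamma_1\cap g\Gamma_2g^{-1}$.
If $\Delta$ is elementary, then $\delta(\Delta)\le1/2$.
Otherwise it contains a hyperbolic element, so the two trace fields are the same field $K$.
Moreover $\Delta$ and $g^{-1}\Delta g$ both span the algebra $M_2(K)$ over $K$.
By the Skolem--Noether theorem, $g$ is proportional to an element of $\GL(2,K)$.
If $K=\QQ$, it follows that $\Delta$ is a lattice.
So we assume $K\ne\QQ$ and fix an embedding $\sigma\ne\mathrm{id}$.

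Let $F_1,F_2$ be the maps~\eqref{eq:modular}, and let $n_i\le1$ be the hyperbolic norm of the derivative of $F_i$.
It is a $\Gamma_i$-invariant function.
The map $F_i$ is not constant, since $\Gamma_i^\sigma$ contains hyperbolic elements or non-commuting parabolic ones.
The function $n_i$ is not constant either.
Otherwise a comparison of curvatures would make $F_i$ an isometry, and $\sigma$ would fix the traces of the squares of elements of $\Gamma_i$, which generate $K$.
The group of symmetries of $n_i$ in $G$ is thus a proper closed subgroup containing $\Gamma_i$, hence a lattice.
It follows that
\[
 \mathcal K=\{(x_1,x_2)\in X_1\times X_2:\ n_1(hx_1)=n_2(hx_2)\text{ for all }h\in G\}
\]
is a finite, possibly empty, union of periodic orbits.

Suppose that the theorem fails.
Then there are groups $\Delta_m=\Gamma_1\cap h_m\Gamma_2h_m^{-1}$ which are not lattices, with $h_m\in\GL(2,K)$ and $\delta(\Delta_m)\to1$.
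So there are compactly supported smooth functions $\psi_m$ on $\Delta_m\backslash\HH$ with $\|\psi_m\|_2=1$ and $\|\nabla\psi_m\|_2\to0$.
Let $\nu_m$ be the probability measure with density $\psi_m^2$ on $G/\Delta_m$.
We regard $G/\Delta_m$ as a non-periodic orbit in $X_1\times X_2$, so that $\nu_m(\mathcal K)=0$.
For each $h\in G$, the difference $h_*\nu_m-\nu_m$ tends to $0$ in total variation.
By the spectral gap of $\Gamma_i\backslash\HH$, both marginals of $\nu_m$ converge in total variation to the Haar measures.
Passing to a subsequence, $\nu_m$ converges weakly to a $G$-invariant probability measure $\nu$.

We first show that $\nu$ is supported on $\mathcal K$.
The holomorphic maps $A=F_1$ and $B=h_m^\sigma\circ F_2\circ h_m^{-1}$ have the same equivariance under $\Delta_m$.
They are distinct, since otherwise the orbit would lie in $\mathcal K$.
So
\[
 \Phi=\frac{|A-B|^2}{|\im A|\,|\im B|}
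\]
is a non-zero function on $\Delta_m\backslash\HH$.
Let $\mathcal D$ be the hyperbolic Laplacian.
Away from the zeros of $\Phi$ we have $\mathcal D\log\Phi=n_1^2+n_2^2$, because $\log|A-B|$ is harmonic there.
Hence, for $\epsilon>0$,
\[
 \mathcal D\log(\Phi+\epsilon)\ge\frac{\Phi}{\Phi+\epsilon}\,n_1^2.
\]
If $A$ and $B$ take values in the same half-plane, then $\Phi=2\cosh d-2$, where $d$ is their hyperbolic distance.
Otherwise $\Phi=2\cosh d+2$, where $d$ is the distance from $A$ to $\overline B$.
By the Schwarz--Pick lemma, $d$ is $2$-Lipschitz.
So the gradient of $\log(\Phi+\epsilon)$ is bounded in terms of $\epsilon$ alone.
Integrating by parts,
\[
 \int\frac{\Phi}{\Phi+\epsilon}\,n_1^2\,d\nu_m\le-2\int\psi_m\,\nabla\psi_m\cdot\nabla\log(\Phi+\epsilon)\longrightarrow0.
\]
Since $n_1>0$ almost everywhere, $\Phi$ tends to $0$ in $\nu_m$-probability.
By almost invariance and the Lipschitz bound, so does the supremum of the distance between $A$ and $B$ on the unit ball around a point.
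Cauchy's estimates then show that $n_1-n_2\to0$ in probability.
Thus $n_1=n_2$ on the support of $\nu$.
This support is $G$-invariant, so it lies in $\mathcal K$.

Consequently, with $\nu_m$-probability tending to $1$, a point $x$ is close to a compact part of $\mathcal K$, and there is a unique small $M(x)\in G$ with $(x_1,M(x)^{-1}x_2)\in\mathcal K$.
We have $M(x)\ne\Id$, and $M(x)\to\Id$ in probability.
For fixed $h\in G$, the equality $M(hx)=hM(x)h^{-1}$ holds with probability tending to $1$.
The laws of the line spanned by the traceless part of $M(x)$ therefore accumulate on an $\Ad(G)$-invariant probability measure on $\mathbb P(\mathfrak{sl}_2(\RR))$.
Such a measure would be carried by the unique fixed point of each one-parameter unipotent subgroup.
These fixed points are distinct, a contradiction.
\end{proof}

\appendix
\section{The exponent in the summability condition}\label{sec:sharp}
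We check that Theorem~\ref{thm:main} fails for $\kappa>1$, already for tori.
Let $E_r$ be the set of numbers in $[0,1]$ whose partial quotients are at most the integer $r$.
Its Hausdorff and box dimensions coincide, and by~\cite{Hen} they are at most $1-a/r$ for an absolute constant $a>0$.
The set $\{\alpha:L(\alpha)=r\}$ is covered by countably many M\"obius images of $E_r$.
If $k>r/a$, its $k$-th Cartesian power therefore has dimension less than $k-1$, and the projection of this power along $\one$ has measure zero.
So for almost every $(\beta_1,\dots,\beta_k)$ there is no $\alpha$ with $L(\alpha+\beta_j)=r$ for all $j$.

The tori $S_j=\RR^2/u_{-\beta_j}\ZZ^2$ have $\mu(S_j)=1$ and $L_{S_j}(\theta)=L(\tan\theta+\beta_j)$, and they are pairwise non-commensurable for almost every choice of the $\beta_j$.
Take $L_j=r$ and $k=\lfloor r/a\rfloor+1$.
The sum in~\eqref{eq:sum} equals $kr^{-\kappa}$, which tends to $0$ as $r\to\infty$ when $\kappa>1$.
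Yet the vector $(r,\dots,r)$ is not attained.

\end{document}
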